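# The Optimal Bogomol'nyi Bound for the Double-Tensor Multiplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double-tensor multiplet describes membrane and fivebrane instantons of type IIA strings on a rigid Calabi–Yau threefold. We determine the infimum of its Euclidean action at given total charge, both at tree level and with the one-loop correction. No symmetry is assumed, and the answer depends only on the charges and the asymptotic scalars. It is attained precisely by the fivebrane instantons whose R-R background does not exceed a critical value. Membrane instantons never attain it: at tree level, a fivebrane–antifivebrane pair undercuts a pure membrane by a factor $\sqrt2$. We also find the optimal tree-level bound, for all charges, when the R-R scalar is held fixed at the core.

## 1 Introduction

Euclidean membranes and fivebranes wrapped on a Calabi–Yau threefold give non-perturbative corrections to the hypermultiplet sector [1]. Their semiclassical weights can be studied in supergravity [2]. For the universal hypermultiplet, the natural variables are those of the dual double-tensor multiplet, whose Euclidean matter action is positive.

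Theis and Vandoren [3], extending an argument of Rey [4], completed the square in this action in three ways and found fivebrane and membrane solutions. The general spherically symmetric membrane and the multi-centred fivebranes were obtained in [5], and supersymmetry was analysed in [6]. Solutions in terms of two arbitrary harmonic functions appear in [7], and non-extremal solutions in [8]. The one-loop correction [9] was included in the linearized instanton calculation of [10]. Recent work treats fluctuations of the type IIB axion–dilaton system at fixed charge [11] and long-range forces between instantons [12].

The Bogomol'nyi bounds of [3, 5, 7] contain the values of the R-R scalar $\chi$ at the instanton cores. These values are not topological, so the bounds only compare configurations with the same core behaviour. To our knowledge, the least action at given charges has not been determined.

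In this paper we determine it. Let $Q_1$ and $Q_2$ be the total membrane and fivebrane charges, and put $\hat Q=Q_1-\chi_\infty Q_2$. At tree level we prove

$$
S\ \ge\ \begin{cases}\dfrac{|Q_2|}{g_s^2}+\dfrac{\hat Q^2}{2|Q_2|}, & g_s|\hat Q|<\sqrt2\,|Q_2|,\\[3mm] \dfrac{\sqrt2\,|\hat Q|}{g_s}, & g_s|\hat Q|\ge\sqrt2\,|Q_2|,\end{cases}\tag{1.1}
$$

with no assumption on the behaviour of the fields at the instanton locations. The right-hand side is the exact infimum for any prescribed locations and individual charges, and we classify the configurations that attain it. The optimal total-charge bound at one loop has the same form, with $1/g_s^2$ replaced by an explicit function of $g_s$.

The proof replaces the orthogonal matrix in the square completion of [3] by a contraction. This is a calibration argument in the spirit of [13]. Lipschitz test functions and thin tubes were used in a similar way for harmonic maps with defects in [14]. Our calibration was suggested by the relation between centro-affine surfaces and para-complex projective geometry [15], but we verify it directly.

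Section 2 sets up the action and the generalized square completion. In section 3 we derive the bound, prove that it is optimal, and treat fixed core values. Section 4 discusses the results. Two calculations are placed in appendices.

## 2 The double-tensor multiplet

The fields are the dilaton $\phi$, the scalar $\chi$, and a doublet of closed $(D-1)$-forms $H^a$. We take $D\ge4$. We work with the Hodge dual one-forms $J^a$, which are divergence-free, oriented so that the flux of $J^a$ equals $\int H^a$.

The one-loop corrected metric of the universal hypermultiplet [9], in the form (2.5) of [10], is

$$
ds^2=h^2\Big[\frac{w}{w+\ell}\,dw^2+w\,(d\chi^2+d\varphi^2)+\frac{w+\ell}{w}\,(d\sigma+\chi\,d\varphi)^2\Big],\tag{2.1}
$$

where $h=e^{-\phi}$ and $w=e^\phi-2\ell>0$. For a rigid threefold $\ell=h_{1,1}/6\pi$. We treat $\ell\ge0$ as a parameter, with $\ell=0$ at tree level.

Dualizing $\varphi$ and $\sigma$ inverts their kinetic matrix. With $\Phi=(w,\chi)$, the Euclidean matter Lagrangian is $\mathcal L=\frac12|d\Phi|_G^2+\frac12|J|_M^2$, where

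$$
\begin{aligned}
|d\Phi|^2_G&=h^2\Big(\frac{w}{w+\ell}|dw|^2+w\,|d\chi|^2\Big),\\
|J|_M^2&=\frac1{h^2}\Big(\frac1w\,|J^1-\chi J^2|^2+\frac{w}{w+\ell}\,|J^2|^2\Big).
\end{aligned}\tag{2.2}
$$

For $\ell=0$ this is the Lagrangian of [3]. We take spacetime to be flat and write $S=\int\mathcal L$.

Two functions of the dilaton will appear throughout:

$$
U=w-\ell\log\Big(1+\frac w\ell\Big),\qquad f=\frac{w^2}{w+\ell},\qquad dU=f\,\frac{dw}{w}.\tag{2.3}
$$

At tree level $U=f=e^\phi$. The representation $U/w^2=\int_0^1 y\,dy/(wy+\ell)$ shows that

$$
U\le f\le w,\qquad 2\ell U<w^2,\qquad U/w^2\ \text{is decreasing}.\tag{2.4}
$$

### Completing the square

Let $Y=(\alpha,\ \beta-\chi\alpha)^t$ be a doublet of functions of $(w,\chi)$. Expanding the square gives

$$
\mathcal L=\tfrac12\,\big|J-M^{-1}dY\big|^2_M+\frac{(w+\ell)h^2}{2w}\,\mathcal G+J^t\!\cdot dY,\tag{2.5}
$$

where $\mathcal G$ is the following quadratic form, evaluated on the spacetime gradients:

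$$
\mathcal G=dU^2+f\,(d\chi^2-d\alpha^2)-(d\beta-\alpha\,d\chi)^2 .\tag{2.6}
$$

The three bounds of [3] have $\mathcal G=0$. For an inequality it is enough that $\mathcal G\ge0$.

We call $Y$ a *calibration* if it is locally Lipschitz, piecewise smooth, and has $\mathcal G\ge0$ on each piece. The interfaces cause no difficulty: on the preimage of an interface, $d\Phi$ is almost everywhere tangent to it, so either one-sided formula applies. Since $-Y$ is also a calibration, we have

$$
\mathcal L\ge|J^t\!\cdot dY| .\tag{2.7}
$$

The equality $\mathcal L=J^t\!\cdot dY$ holds exactly when $\mathcal G$ vanishes on the configuration and

$$
J^1-\chi J^2=w h^2\,d\alpha,\qquad J^2=\frac{(w+\ell)h^2}{w}\,(d\beta-\alpha\,d\chi).\tag{2.8}
$$

## 3 Instanton solutions

### 3.1 Asymptotics

We consider smooth configurations of finite action on a connected space $\mathcal M=\mathbb R^D\setminus K$, where the set $K$ of cores is compact. The scalars tend uniformly to $(w_\infty,\chi_\infty)$ at infinity, and $g_s=e^{-\phi_\infty/2}$. The total charge $Q=(Q_1,Q_2)^t$ is the outward flux of $J$ through a large sphere. We allow two kinds of core:

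- **(a)** $K$ is finite, and nothing is assumed about the fields near $K$.
- **(b)** $K$ is arbitrary, and $w\to0$ at $K$.

The second kind is needed at one loop, where the solutions reach $w=0$ at a finite radius.

Suppose that a calibration satisfies

$$
\alpha^2\le2U,\qquad|\beta|\le U.\tag{3.1}
$$

We claim that the cores then do not contribute to the topological term:

$$
\int_{\mathcal M}J^t\!\cdot dY=Q^tY_\infty=\hat Q\,\alpha_\infty+Q_2\,\beta_\infty .\tag{3.2}
$$

The integral converges by (2.7). Let $\theta$ be a cutoff that falls from $1$ to $0$ on $R\le r\le2R$, with $|d\theta|\le C/R$. Let $\eta$ be a cutoff that vanishes near $K$. As $J$ is divergence-free,

$$
\int\eta\,\theta\,J^t\!\cdot dY=-\int Y^tJ\cdot d\theta-\int Y^tJ\cdot d\eta .\tag{3.3}
$$

In the first term on the right, the constant $Y_\infty$ contributes $Q^tY_\infty$. The remainder tends to zero as $R\to\infty$. Indeed, $J$ and $dY$ are square integrable near infinity, and so is $(Y-Y_\infty)/r$ by Hardy's inequality.

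For the second term, (2.4) and (3.1) give

$$
|Y|^2_{M^{-1}}=h^2\Big(w\alpha^2+\frac{w+\ell}{w}\beta^2\Big)\le\frac{3h^2w^3}{w+\ell}\le3 .\tag{3.4}
$$

In case (a), let $\eta$ cut out balls of radius $\epsilon$. Then $\int|d\eta|^2=O(\epsilon^{D-2})$, and the term tends to zero by Cauchy–Schwarz.

In case (b), let $\eta$ be a function of $w$ that rises from $0$ to $1$ on $\epsilon\le w\le2\epsilon$. Then $|d\eta|\le C|dw|/w$, and (3.4) gives $|Y|_{M^{-1}}|d\eta|\le C'|d\Phi|_G$. The term is therefore bounded by a multiple of the action in $\{w\le2\epsilon\}$, which tends to zero. This proves (3.2).

### 3.2 The Bogomol'nyi bound

We now construct calibrations that obey (3.1). Fix a constant $\chi_0$, put $\xi=\chi-\chi_0$, and divide the scalar half-plane into two regions.

In **region I**, where $\xi^2\le2U$, take

$$
\alpha=-\xi,\qquad\beta=U-\tfrac12\alpha^2 .\tag{3.5}
$$

Here $d\beta-\alpha\,d\chi=dU$, so $\mathcal G=0$. At tree level this is the fivebrane function of [3], up to a constant. It violates (3.1) outside region I, so we continue it differently.

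In **region II**, where $\xi^2>2U$, define $w_*>w$ by

$$
|\xi|=(2-s)A,\qquad s=\frac{w}{w_*},\qquad A=\sqrt{2U(w_*)}.\tag{3.6}
$$

At fixed $w$, the function $(2-s)A$ has positive derivative in $w_*$ and runs from $\sqrt{2U(w)}$ to infinity. Hence $w_*$ is unique and smooth up to the interface $s=1$. Set

$$
\alpha=-\operatorname{sgn}(\xi)\,sA,\qquad\beta=\tfrac12\alpha^2-U.\tag{3.7}
$$

At tree level this reads $\alpha=\frac12\big(\xi-\operatorname{sgn}(\xi)\sqrt{\xi^2+16e^\phi}\,\big)$.

The two definitions agree on the interface, where $\alpha=-\xi$ and $\beta=0$. Since $U/w^2$ decreases, $\alpha^2\le2U$ holds in region II as well, and (3.1) follows. Appendix A shows that in region II

$$
\mathcal G=\frac{4s^2(1-s)}{w+\ell}\,\big(w_*^2-\ell A^2\big)\,dA^2 .\tag{3.8}
$$

The coefficient is strictly positive by (2.4), so $Y$ is a calibration.

By varying $\chi_0$, we can place the asymptotic point in region I with any value of $\alpha_\infty$ satisfying $\alpha_\infty^2\le2U_\infty$. Equations (2.7) and (3.2) then give $S\ge|\hat Q\alpha_\infty+Q_2(U_\infty-\frac12\alpha_\infty^2)|$. Maximizing over $\alpha_\infty$ yields our main inequality:

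$$
\boxed{\ S\ \ge\ \Sigma(Q)=\begin{cases}|Q_2|\,U_\infty+\dfrac{\hat Q^2}{2|Q_2|}, & \hat Q^2<2U_\infty Q_2^2,\\[3mm]\sqrt{2U_\infty}\;|\hat Q|, & \hat Q^2\ge2U_\infty Q_2^2.\end{cases}\ }\tag{3.9}
$$

Here

$$
U_\infty=\frac1{g_s^2}-2\ell-\ell\log\Big(\frac1{\ell g_s^2}-1\Big),\tag{3.10}
$$

and $\ell=0$ gives (1.1).

### 3.3 Solutions and instanton action

We show that $\Sigma(Q)$ is the infimum of the action for every $Q$, and then determine when it is attained. Some of our trial configurations have scalars that are only locally Lipschitz. Mollifying them changes the action by an arbitrarily small amount.

**Fivebranes.** Let $h$ be harmonic on $\mathcal M$, let $\chi_c$ and $k$ be constants, and set

$$
\chi=\chi_c+kw,\qquad J=\mp\begin{pmatrix}\chi_c\\1\end{pmatrix}dh .\tag{3.11}
$$

Then $Q_1=\chi_cQ_2$. This configuration solves (2.8) for $\pm Y$, where $Y$ is given everywhere by the formula (3.5) with $\chi_0=\chi_c$. Hence $\mathcal L=-dh\cdot d(U+\frac12k^2w^2)$. The flux of $-dh$ through each regular level set of $h$ is $|Q_2|$, so for $Q_2\neq0$

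$$
S_5(Q)=|Q_2|\,U_\infty+\frac{\hat Q^2}{2|Q_2|}.\tag{3.12}
$$

The single-centred example is

$$
h=g_s^2+|Q_2|\,t,\qquad t=\frac1{(D-2)\operatorname{Vol}(S^{D-1})\,r^{D-2}} .
$$

For $\ell>0$ it ends on the sphere where $h=1/2\ell$.

At tree level, (3.11) and (3.12) are the supersymmetric fivebranes of [3, 5, 6] and their action. At one loop, the logarithm in $U_\infty$ agrees with the charge-dependent power of $g_s$ found in [10]. We see that **the bound is attained whenever $\hat Q^2\le2U_\infty Q_2^2$.**

**Fivebrane pairs.** For $\hat Q^2>2U_\infty Q_2^2$, write $Q=Q_++Q_-$ with

$$
Q_\pm=m_\pm\begin{pmatrix}\operatorname{sgn}(\hat Q)\sqrt{2U_\infty}\pm\chi_\infty\\ \pm1\end{pmatrix},\qquad m_\pm=\frac12\Big(\frac{|\hat Q|}{\sqrt{2U_\infty}}\pm Q_2\Big)>0 .\tag{3.13}
$$

These are the charges of a fivebrane and an antifivebrane. Their actions add up to

$$
S_5(Q_+)+S_5(Q_-)=2U_\infty(m_++m_-)=\Sigma(Q).
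$$

To combine them, first replace $t$ by $\max(t-t_0,0)$ in the scalars of each solution, keeping its Coulomb field $J_\pm=-Q_\pm\,dt$. This adds $\frac12t_0\,Q_\pm^tM_\infty Q_\pm$ to the action and makes the scalars constant outside a ball $B_\pm$. Now place the two balls a distance $L$ apart.

On the doubled ball $2B_\mp$, the form $*J_\pm$ has a potential of size $O(L^{1-D})$. Multiply this potential by a cutoff that equals $1$ on $B_\mp$, and subtract its exterior derivative from $*J_\pm$. The resulting field is still divergence-free and vanishes on $B_\mp$.

Add the two modified fields. Inside each ball the configuration is unchanged. Outside the balls $M$ is constant, and the cross term is $O(L^{2-D})$. Letting $L\to\infty$ and then $t_0\to0$ shows that **$\inf S=\Sigma(Q)$ for every $Q$.**

At tree level more is true. Appendix B shows that **the infimum is still $\Sigma(Q)$ if one prescribes any nonempty finite set $K$ and the charge at each of its points.** The bound is thus optimal in every topological sector.

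**The case of equality.** We now prove that **a configuration has $S=\Sigma(Q)$ only if it is of the form (3.11) with $\hat Q^2\le2U_\infty Q_2^2$.**

Choose the calibration that gives (3.9), reversing the sign of $J$ if necessary. Equality implies (2.8) and $\mathcal G=0$ almost everywhere. In particular $dY=MJ$ is continuous, so $\alpha$ is a $C^1$ function on $\mathcal M$.

*Suppose first that the configuration enters region II.* Let $\Omega$ be a component of the preimage of that region, say with $\xi>0$. By (3.8), $A$ and $w_*$ are constant on $\Omega$. Then (2.8) gives $J^2=dh$, so $h$ is harmonic on $\Omega$. Moreover $h>h(w_*)$ in $\Omega$, with equality on its boundary in $\mathcal M$.

If $\Omega\ne\mathcal M$, choose a ball in $\Omega$ that touches this boundary at a point $x$. Hopf's lemma gives $dh(x)\ne0$. On the other hand, the $C^1$ function $\xi+\alpha$ is non-negative near $x$ and vanishes at $x$, so its gradient vanishes there. On $\Omega$ this function equals $2A(1-w/w_*)$, so $dw(x)=0$. This is a contradiction.

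Hence $\Omega=\mathcal M$. Equations (3.6) and (2.8) then give (3.11) with the lower sign and $\chi_c=\chi_0+2A$. The asymptotic point lies in region I and in the closure of region II, so it lies on the interface. Therefore $\hat Q^2=2U_\infty Q_2^2$.

*Otherwise the configuration stays in region I.* There (2.8) becomes

$$
J^2=-dh,\qquad J^1-\chi_0J^2=\xi h\;d(wh)-wh\;d(\xi h).\tag{3.14}
$$

Thus $h$ is harmonic, and so is the positive function $wh=1-2\ell h$. The second equation then shows that $\xi h$ is harmonic.

Put $k=\xi_\infty/w_\infty$. The function $u=(\xi-kw)h$ is harmonic and vanishes at infinity. We compare it with a positive harmonic function $v$.

- In case (b), take $v=h$. Then $u/v\to0$ at $K$, because $\xi^2\le2U$.
- In case (a), take $v=h+\sum_{x_i\in K}|x-x_i|^{2-D}$. Then $u/v\to0$ at $K$, because $|u|\le\sqrt{2h}+|k|$.

The maximum principle gives $|u|\le\epsilon v$ for every $\epsilon>0$, so $u=0$. This is (3.11) with $\chi_c=\chi_0$, and $\hat Q^2=\xi_\infty^2Q_2^2\le2U_\infty Q_2^2$. The proof is complete.

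### 3.4 Fixed core values

We now set $\ell=0$ and impose the core conditions used in [3]. The set $K$ is finite, and at each of its points $w\to0$, $J=O(r^{1-D})$, and $\chi$ tends to a common value $\chi_0$. Let $Q\neq0$, and define

$$
\xi=\chi-\chi_0,\qquad T=\sqrt{4w+\xi^2},\qquad\bar Q=Q_1-\tfrac12(\chi_0+\chi_\infty)Q_2 .
$$

For a constant $\kappa$, let $\alpha$ be the point of $[-T,T]$ nearest to $\kappa-\xi$, and put

$$
\beta=\tfrac12\xi\alpha+\tfrac14(T^2-\alpha^2).\tag{3.15}
$$

Where $\alpha=\kappa-\xi$, one finds $d\beta-\alpha\,d\chi=dw$. Where $\alpha=\pm T$, one finds $d\beta-\alpha\,d\chi=\pm\frac12(\xi\,dT-T\,d\xi)$. Using $2\,dw=T\,dT-\xi\,d\xi$, we obtain $\mathcal G=0$ in both cases. This calibration joins the fivebrane and membrane functions of [3] along a parabola.

Now $Y\to0$ at the cores, while $\int|J||d\eta|$ stays bounded in (3.3). So (3.2) holds again, and its right-hand side is $\bar Q\alpha_\infty+\frac14Q_2(T_\infty^2-\alpha_\infty^2)$. Maximizing the absolute value over $\kappa$ gives

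$$
S\ge\Sigma_{\chi_0}(Q)=\begin{cases}T_\infty|\bar Q|, & 2|\bar Q|>T_\infty|Q_2|,\\[2mm]\dfrac{|Q_2|}{g_s^2}+\dfrac{\hat Q^2+(Q_1-\chi_0Q_2)^2}{2|Q_2|}, & 2|\bar Q|\le T_\infty|Q_2|.\end{cases}\tag{3.16}
$$

**For a single centre, (3.16) is the exact infimum for all $Q\ne0$ and all $\chi_0$.** We check the two ranges in turn.

The first range is the one in which the membranes of [5, 7] exist. Take $\bar Q>0$ and put $u_\pm=(T\pm\xi)/w$, so that $w=4/(u_+u_-)$ and $\xi=2/u_--2/u_+$. For $\alpha=T$, equations (2.8) read

$$
J^1-\chi_0J^2=-\tfrac12\,d(u_++u_-),\qquad J^2=\tfrac14(u_+du_--u_-du_+).
$$

They are solved by $J=-Q\,dt$ and

$$
u_\pm=(T_\infty\pm\xi_\infty)\Big[g_s^2+\Big(\frac{\bar Q}{T_\infty}\pm\frac{Q_2}2\Big)t\Big].\tag{3.17}
$$

Both functions diverge at the core, so the core conditions hold, and the action is $T_\infty\bar Q$. For $\bar Q<0$, reverse the sign of $J$.

In the second range, consider radial configurations with $J=-Q\,dt$. Their action is $\frac12\int_0^\infty(|\dot\Phi|_G^2+Q^tMQ)\,dt$. If a path is parametrized so that the two terms are equal, its action is its length in the metric

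$$
\big[(Q_1-\chi Q_2)^2+wQ_2^2\big]\big(dw^2/w+d\chi^2\big).
$$

Follow the fivebrane down to $w=\epsilon$, move at fixed $w$ to $\chi_0$, and then descend to $w=0$. The last segment takes infinite $t$ and costs $O(\sqrt\epsilon)$. As $\epsilon\to0$, the first two segments cost $S_5(Q)$ and $(Q_1-\chi_0Q_2)^2/2|Q_2|$. Their sum is the second line of (3.16).

Finally, let the core value exist but be free. For $Q_2=0$ the minimum over $\chi_0$ is $2|Q_1|/g_s$. For $Q_2\neq0$, put $z=g_s|\hat Q/Q_2|$ and $\chi_0-\chi_\infty=\pm2\nu/g_s$, with the sign of $\hat Q/Q_2$. In units of $|Q_2|/g_s^2$, the two lines of (3.16) become

$$
2\sqrt{1+\nu^2}\;|z-\nu|\qquad\text{and}\qquad1+\nu^2+(z-\nu)^2 .
$$

Together they form a $C^1$ function of $\nu$ that diverges at infinity. Its critical points are of two kinds:

- the fivebrane, at $\nu=z/2$, with value $F_5=1+z^2/2$;
- the roots of $z=2\nu+1/\nu$, with value $F_2=2(1+\nu^2)^{3/2}/\nu$.

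The latter are the membranes of [3] with $\chi-\chi_0\propto e^\phi$. At such a root,

$$
F_5^2-F_2^2=\frac1{4\nu^4}-\frac1{\nu^2}-1 .
$$

This is positive exactly when $\nu^{-2}>2+2\sqrt2$. That occurs only for the smaller root, and only when $z^2>4+4\sqrt2$. Thus, among single centres with a definite core value, **the fivebrane has least action for $z^2\le4+4\sqrt2$, and the membrane with the smaller root has least action beyond that point.**

## 4 Discussion

The bound (3.9) settles which of the known instantons minimize the action. At tree level, the supersymmetric fivebrane is an absolute minimum precisely for $g_s|\chi_\infty-Q_1/Q_2|\le\sqrt2$. Multi-centred fivebranes with unequal core values are never absolute minima, which supports the interpretation proposed in [5]. Membranes are never absolute minima either, although they do minimize under the stronger core conditions of section 3.4.

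For a pure membrane charge, the infimum is $\sqrt2|Q_1|/g_s$, below the familiar $2|Q_1|/g_s$. The effect survives charge quantization. At $\chi_\infty=0$, a widely separated pair with charges $(Q_1/2,\pm q)$ has less action than the membrane whenever

$$
4-2\sqrt2<\frac{g_s|Q_1|}{q}<4+2\sqrt2 .
$$

The competition therefore starts at membrane charges of order $1/g_s$. This is the regime in which fivebrane effects were argued, on different grounds, to enter the D-instanton sum [16].

Our statements concern the matter action of real configurations at fixed tensor charges. The inequality (3.9) uses flatness only through the cutoff functions, so it also holds for any asymptotically flat metric on $\mathbb R^D$. We have not included the gravitational action, and we have not determined which effective couplings the fivebrane pairs correct. At one loop, the locus $w=0$ lies outside the control of string perturbation theory, so the additive constant in (3.10) is a property of the Lagrangian (2.2) only. The extension to threefolds with complex structure moduli remains open.

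## A Positivity of the calibration

The form $\mathcal G$ is invariant under $(\xi,\alpha)\to(-\xi,-\alpha)$, so we take $\xi>0$. In region II we then have $\xi=2A+\alpha$ and $\beta=\frac12\alpha^2-U$. Hence

$$
d\beta-\alpha\,d\chi=-dU-2\alpha\,dA,\qquad d\chi^2-d\alpha^2=4\,dA\,(dA+d\alpha).
$$

Substituting into (2.6) gives

$$
\mathcal G=4\,dA\,\big[(f-\alpha^2)\,dA+f\,d\alpha-\alpha\,dU\big].\tag{A.1}
$$

Write $f_*=f(w_*)$. By (2.3), $A\,dA=f_*\,dw_*/w_*$. Differentiating $\alpha=-Aw/w_*$ therefore yields

$$
f\,d\alpha-\alpha\,dU=f\alpha\Big(\frac1A-\frac A{f_*}\Big)dA=\Big(\frac{sA^2f}{f_*}-sf\Big)dA ,
$$

so that

$$
\mathcal G=4\Big[f(1-s)+A^2\Big(\frac{sf}{f_*}-s^2\Big)\Big]dA^2 .\tag{A.2}
$$

Finally, $w=sw_*$ implies

$$
f=\frac{s^2w_*^2}{w+\ell},\qquad\frac{sf}{f_*}-s^2=-\frac{\ell s^2(1-s)}{w+\ell}.
$$

Inserting these into (A.2) gives (3.8).

## B Prescribed charges at each centre

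Let $\ell=0$. Fix points $x_1,\dots,x_N$ with charges $Q^{(i)}$ that sum to $Q$. We construct configurations in this sector with action arbitrarily close to $\Sigma(Q)$.

Start from a two-centre configuration of section 3.3 with action close to $\Sigma(Q)$. If $Q\ne0$ and $\hat Q^2\le2U_\infty Q_2^2$, use $Q_\pm=Q/2$. If $Q=0$, use small opposite multiples of $(\chi_\infty,1)^t$. Call the centres $y_\pm$ and the core values $\chi_\pm$.

Place $y_\pm$ far away in generic opposite directions, and join them to the prescribed points by straight segments:

$$
\Gamma_+=\bigcup_i\,[x_i,y_+],\qquad\Gamma_-=[x_1,y_-].
$$

These sets meet only at $x_1$, the set $\Gamma_\pm$ avoids $B_\mp$, and no segment contains two of the $x_i$. Below, all constants may depend on this configuration but not on the small parameter $\epsilon$.

**Moving the sources.** Smear the charge at $y_\pm$ with a smooth radial unit bump $\mu_\pm$ of radius $\epsilon$. In polar coordinates $(r,\omega)$ about $x_i$, define the Bogovskii field [17]

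$$
b_{i\pm}=\frac{\omega}{r^{D-1}}\int_r^\infty\mu_\pm(x_i+r'\omega)\,r'^{\,D-1}\,dr'.
$$

It has divergence $\delta_{x_i}-\mu_\pm$, is supported in a truncated cone of opening $O(\epsilon)$, and is $O((\epsilon r)^{1-D})$. Add

$$
\sum_iQ^{(i)}b_{i+}+Q_-(b_{1-}-b_{1+})
$$

to the smeared field. The result $J'$ is smooth and divergence-free away from the $x_i$, and has the prescribed charges.

**Adjusting the scalars.** Let $\rho(x)=\min_i|x-x_i|$ and

$$
n_\pm=\frac{\operatorname{dist}(x,\Gamma_\pm)}{C_0\,\epsilon\rho}.
$$

Choose $C_0$ so that the changes to $J$ along $\Gamma_\pm$ lie in $\{n_\pm\le1\}$. For small $\epsilon$, the sets $V_\pm=\{n_\pm<3\}$ are disjoint and bounded, and consist of thin cones around the segments.

For $j=1,2$, let $\zeta_j$ fall linearly from $1$ to $0$ on $j\le n_\pm\le j+1$. Then $|d\zeta_j|\le C/(\epsilon\rho)$. On $V_\pm$ set

$$
\phi'=(1-\zeta_1)\,\phi+\zeta_1D\log(\epsilon\rho),\qquad\chi'=(1-\zeta_2)\,\chi+\zeta_2\,\chi_\pm .
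$$

These fields are locally Lipschitz away from the $x_i$, including at $y_\pm$. It remains to show that the new action in $V_\pm$ tends to zero. The old action in $V_\pm$ does so, because the volume tends to zero.

**The scalar terms.** Where $n_\pm\ge1$, the distance to $y_\pm$ is at least $c\epsilon$. Hence $e^\phi\ge c'\epsilon^{D-2}$ and $|\phi|=O(|\log\epsilon|)$ there. Where $d\chi'\neq0$ we have $\phi'=\phi$, and $e^{-\phi}(\chi-\chi_\pm)^2$ is bounded by (3.11).

The new scalar density is therefore at most a constant times the old one, plus $C(\epsilon\rho)^{-2}\log^2(\epsilon\rho)$. The last term integrates over $V_\pm$ to $O(\epsilon^{D-3}\log^2\epsilon)$, which tends to zero for $D\ge4$.

**The tensor terms.** Where $n_\pm\le1$, we have $M'=O((\epsilon\rho)^D)$ and $J'=O((\epsilon\rho)^{1-D})$. This region contributes $O(\epsilon)$.

Where $1\le n_\pm\le3$, we have $J'=J$ and, for small $\epsilon$, $\phi'\le\phi$. Inside $B_\pm$, the combination $J^1-\chi'J^2=(\chi_\pm-\chi')J^2$ is no larger than before, so the density has not increased. Outside $B_\pm$ the density is bounded. This contribution also tends to zero, which completes the construction.

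In these configurations $\chi$ generally has no limit at $x_1$, so there is no conflict with section 3.4.
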